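# Yau's curvature integrals and Q-curvatures of all orders on conformally flat manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ be a complete conformal metric on $\mathbb R^n$ with nonnegative Ricci curvature. We show that nonnegativity near infinity of a single Q-curvature, of any order $2m\ge4$, implies Yau's growth bound for $\int\sigma_k(\mathrm{Ric})$ for all $k<(2m-1)n/(n+2m-2)$, and we compute the exact limit. Li, Wei and Xu obtained the bound for $2m=n$ under an isoperimetric assumption. We also prove their three conjectures: the isoperimetric assumption is unnecessary in their Q-curvature growth estimate, their gap theorems hold in all orders, and nonnegativity of the top-order Q-curvature passes to all lower orders.

## 1. Introduction

Let $g=e^{2u}|dx|^2$ be a smooth metric on $\mathbb R^n$, $n\ge3$. Write $R$ for its scalar curvature and $\sigma_k$ for the $k$-th elementary symmetric function of its Ricci eigenvalues. Its Q-curvatures are
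$$Q^{(2k)}=e^{-(\frac n2+k)u}(-\Delta)^ke^{(\frac n2-k)u}\quad(2k<n),\qquad Q^{(n)}=e^{-nu}(-\Delta)^{n/2}u\quad(n\text{ even}).$$
Let $B_r$ be the geodesic ball about a fixed point, which we take to be the origin, and let $V(r)$ be its volume. Euclidean balls are written $D_\rho(x)$, with $D_\rho=D_\rho(0)$. Put $\omega=|\mathbb S^{n-1}|$ and $c_n=\frac12(n-1)!\,|\mathbb S^n|$.

Yau [Y] asked whether every complete manifold with $\mathrm{Ric}\ge0$ satisfies
$$\limsup_{r\to\infty}r^{2k-n}\int_{B_r}\sigma_k\,dv_g<\infty.\tag{$Y_k$}$$
In general this fails, both for $k\ge2$ [Ya] and for $k=1$ [Ch, HZ, X].

### Previous results

In the locally conformally flat case, $(Y_1)$ was proved by Deng [D] and Ma [M]. Ma also computed the limit, and proved that $\int_{B_r}R\,dv_g=o(r^{-2}V(r))$ forces flatness.

For higher orders, Li, Wei and Xu [LWX] proved the following. Here $n\ge4$ is even, $g$ is complete, $1\le k<n/2$, and $I_g$ is the isoperimetric constant.

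1. If $Q^{(n)}\ge0$ and $R\ge0$, then $\mathrm{Ric}\ge0$. If also $I_g>0$, then $(Y_k)$ holds.
2. If $R\ge0$ outside a compact set and $(Q^{(n)})^-$ is integrable, then $0\le\int Q^{(n)}dv_g\le c_n$. If also $I_g>0$, then $\int_{B_r}|Q^{(2k)}|\,dv_g=O(r^{n-2k})$.
3. Suppose $Q^{(n)}\ge0$, $R\ge0$ and $k\le2$. Then $u$ is constant if $\int_{B_r}|Q^{(2k)}|\,dv_g=O(\log r)$, or if $I_g>0$ and this integral is $O(r^{n-2k-\varepsilon})$.
4. If $Q^{(n)}\ge0$, and $R\ge0$ outside a compact set, then $Q^{(2k)}\ge0$ for $k\le2$. Completeness is not needed here.

They conjectured that $I_g>0$ is unnecessary in item 2, and that items 3 and 4 hold for all $k<n/2$.

Li and Xu [LX] have since improved $\mathrm{Ric}\ge0$ in item 1 to nonnegative sectional curvature. Vétois and Zeitler [VZ] proved item 4 for $k=3$. They also showed that its analogue can fail if $Q^{(n)}$ is replaced by a Q-curvature of lower order. Liu, Sun and Zhang [LSZ] proved $Q^{(6)}\ge cR^3$ and asked whether $Q^{(2k)}\ge cR^k$ for $k\ge4$.

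### New results

Define
$$\mathsf s_k(\beta)=\binom{n-1}{k}(n-2)^k(1-\beta^2)^k,\qquad \mathsf q_k(\beta)=\prod_{j=0}^{k-1}\Big[\big(\tfrac n2-k+2j\big)^2-\big(\tfrac n2-k\big)^2\beta^2\Big],$$
$$\Phi_k(r)=r\,\big(V(r)/r\big)^{\frac{n-1-2k}{n-1}}.$$
With the convention $0^0=1$, consider the identities
$$\lim_{r\to\infty}r^{2k-n}\int_{B_r}\sigma_k\,dv_g=\frac{\omega}{n-2k}\,\mathsf s_k(\beta)\,\beta^{n-2k-1},\tag{1}$$
$$\lim_{r\to\infty}r^{2k-n}\int_{B_r}|Q^{(2k)}|\,dv_g=\frac{\omega}{n-2k}\,\mathsf q_k(\beta)\,\beta^{n-2k-1}.\tag{2}$$

**Theorem A.** Let $g$ be complete with $\mathrm{Ric}\ge0$ and asymptotic volume ratio $\beta^{n-1}$, where $\beta\in[0,1]$. Suppose that $Q^{(2m)}\ge0$ outside a compact set, for one integer $2\le m\le n/2$. Then (1) holds for all integers
$$1\le k<\kappa:=\frac{(2m-1)n}{n+2m-2},$$
and (2) holds for all $1\le k\le m$ with $2k<n$. If $u$ is not constant, each of these integrals over $B_r$ lies between two positive multiples of $\Phi_k(r)$ for large $r$.

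For $2m=n$ we have $\kappa=n/2$, so Theorem A removes $I_g>0$ from item 1 and identifies the limit. For $2m<n$ we have $m<\kappa<n/2$. Thus the sign of $Q^{(2k)}$ alone gives $(Y_k)$ for $2k<n$, in odd as well as even dimensions.

By [Z, CH], a complete noncompact locally conformally flat manifold with $\mathrm{Ric}\ge0$ is flat, or locally isometric to a round cylinder, or globally conformal to $\mathbb R^n$. In the cylindrical case $\sigma_k$ is constant and $V(r)=O(r)$. Hence $(Y_k)$ holds for $k<\kappa$ on every such manifold with $Q^{(2m)}\ge0$ outside a compact set.

**Theorem B.** Let $n\ge4$ be even, and let $g$ be complete with $R\ge0$ outside a compact set. Suppose that either $(Q^{(n)})^-$ or $(Q^{(n)})^+$ is integrable. Then $Q^{(n)}$ is integrable, the number $\beta=1-c_n^{-1}\int Q^{(n)}dv_g$ lies in $[0,1]$, and (1) and (2) hold for all $1\le k<n/2$.

**Theorem C.** Let $n\ge3$ and $1\le k<n/2$. Let $g$ be complete with $\mathrm{Ric}\ge0$ and $u$ nonconstant. Then there are $c,c'>0$ such that, for all large $r$,
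$$\int_{B_r}(Q^{(2k)})^+\,dv_g\ \ge\ c\,\Phi_k(r)\ \ge\ c'\max\{r,\ r^{-2k}V(r)\}.$$

Theorem C extends item 3, and the gap theorem of Ma stated above, to all $k$. It needs no assumption on $Q^{(n)}$. It replaces $O(\log r)$ by $o(r)$. It also replaces $O(r^{n-2k-\varepsilon})$ by $o(r^{n-2k})$, because $I_g>0$ implies $V(r)\ge cr^n$.

**Theorem D.** Let $n\ge4$ be even. Suppose that $Q^{(n)}\ge0$ everywhere, $R\ge0$ outside a compact set, and $u$ is nonconstant. Then for every $1\le k<n/2$,
$$Q^{(2k)}\ \ge\ \Big(\frac{(n-2k)^2}{4(n-1)(n-2)}\,R\Big)^k\ >\ 0 .\tag{3}$$
If $g$ is also complete, then $|\nabla_g^j\mathrm{Rm}|_g^{2k/(j+2)}\le C(n)\,Q^{(2k)}$ pointwise for $0\le j\le2k-2$.

Theorems B, C and D prove the three conjectures of [LWX]. Inequality (3) also answers the question of [LSZ] in the top-order case.

Sections 2–5 prove Theorems A–C by rescaling to a cone or cylinder. In Theorem A, the sign of $Q^{(2m)}$ upgrades weak convergence of the curvature to strong convergence. Section 6 proves Theorem D using Feynman's parameter formula. Section 7 discusses sharpness.

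## 2. Conical metrics

Let $\Omega=\mathbb R^n\setminus\{0\}$. Call $u$ *conical with exponent* $\alpha\in\mathbb R$ if there is a continuous function $U$ such that $u_\lambda(x)=u(\lambda x)-U(\lambda)$ satisfies the following as $\lambda\to\infty$:

- **(C1)** $u_\lambda\to u_\infty:=-\alpha\log|x|$ in $W^{1,p}_{loc}(\Omega)$ for every $1\le p<n$.
- **(C2)** $\limsup\int_Ke^{q|u_\lambda|}dx<\infty$ for every compact $K\subset\Omega$ and every $q<\infty$.

By Vitali's theorem and Hölder's inequality, for every $c\in\mathbb R$,
$$e^{cu_\lambda}\to e^{cu_\infty}\quad\text{in }L^q_{loc}(\Omega)\ (q<\infty)\text{ and in }W^{1,p}_{loc}(\Omega)\ (p<n).\tag{4}$$
For $b\ge1$, set
$$\beta=1-\alpha,\quad g_\lambda=e^{2u_\lambda}|dx|^2,\quad f(\lambda)=\lambda e^{U(\lambda)},\quad J_b(\rho)=\int_1^\rho f(s)^b\frac{ds}s,\quad \ell=J_1.$$
The map $x\mapsto\lambda x$ pulls $g$ back to $f(\lambda)^2g_\lambda$.

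Average the identity $U(s\lambda)-U(\lambda)=u_\lambda(sx)-u_{s\lambda}(x)$ over an annulus. This shows that $f(s\lambda)/f(\lambda)\to s^\beta$ locally uniformly in $s>0$. Hence, uniformly for $s\in[1,2]$ and $\rho\ge2$,
$$J_b(s\lambda)-J_b(\lambda)=f(\lambda)^b\Big(\int_1^st^{b\beta-1}dt+o(1)\Big),\qquad \sum_{1\le2^i\le\rho}f(2^i)^b\asymp J_b(\rho).\tag{5}$$

The limit metric $g_\infty=|x|^{-2\alpha}|dx|^2$ has Ricci eigenvalues $0$ and $(n-2)(1-\beta^2)|x|^{-2\beta}$, the latter with multiplicity $n-1$. Its Q-curvatures are found by iterating $-\Delta|x|^{-\gamma}=\gamma(n-2-\gamma)|x|^{-\gamma-2}$. With $b=n-2k$, the result is
$$\sigma_k(g_\infty)\,dv_{g_\infty}=\mathsf s_k(\beta)|x|^{b\beta-n}dx,\qquad Q^{(2k)}_{g_\infty}dv_{g_\infty}=\mathsf q_k(\beta)|x|^{b\beta-n}dx.\tag{6}$$

**Lemma 1.** If $u$ is conical and $g$ is complete, then $\ell(\rho)\to\infty$, $\beta\ge0$, and $d_g(0,x)/\ell(|x|)\to1$ as $|x|\to\infty$.

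*Proof.* We first claim that, uniformly in $\theta\in\mathbb S^{n-1}$ and $s\in[1,2]$,
$$d_{g_\lambda}(\theta,s\theta)\le\int_1^st^{-\alpha}dt+o(1).$$
Take any sequences $\lambda_i\to\infty$, $\theta_i\to\theta$ and $s_i\to s$. The functions $d_i=d_{g_{\lambda_i}}(\theta_i,\cdot)$ vanish at $\theta_i$ and satisfy $|\nabla d_i|\le e^{u_{\lambda_i}}$.

By (4) and Morrey's inequality, a subsequence converges on $\{1/2\le|x|\le4\}$, uniformly and weakly in $W^{1,2n}$. The limit $d$ satisfies $d(\theta)=0$ and $|\nabla d|\le|x|^{-\alpha}$ almost everywhere. Thus $d(s\theta)\le\int_1^st^{-\alpha}dt$, which proves the claim.

Summing over dyadic annuli with (5) gives
$$d_g(0,x)\le(1+o(1))\,\ell(|x|)+O(1).$$
Completeness forces $\ell\to\infty$. Hence $\beta\ge0$, since otherwise $f(2^i)$ would decay geometrically.

For the lower bound, let $\delta_\lambda(s)=\max_{|x|=s}|u_\lambda-u_\infty|$. By (C1) with $n-1<p<n$ and Sobolev embedding on spheres, $\int_1^2\delta_\lambda(s)\,ds\to0$. Moreover,
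$$\min_{|x|=s}e^{u_\lambda}\ge s^{-\alpha}(1-\delta_\lambda(s)).$$
Every path from $0$ to $x$ has length at least $\int_0^{|x|}\min_{|y|=s}e^{u(y)}\,ds$. Summing over dyadic annuli gives $d_g(0,x)\ge(1-o(1))\,\ell(|x|)$. ∎

Let $E_g\ge0$ be a continuous local Riemannian invariant with $E_{c^2g}=c^{-2k}E_g$, where $b=n-2k\ge1$. We will use $1$, $\sigma_k^\pm$, $(Q^{(2k)})^+$ and $|Q^{(2k)}|$. Scaling gives
$$\int_{\lambda\le|x|\le s\lambda}E_g\,dv_g=f(\lambda)^bM_\lambda(s),\qquad M_\lambda(s):=\int_{1\le|x|\le s}E_{g_\lambda}dv_{g_\lambda}.\tag{7}$$

**Lemma 2.** Let $u$ be conical and $g$ complete. Suppose that $M_\lambda(s)\to c\,\omega\int_1^st^{b\beta-1}dt$ for every $s\in[1,2]$. Then
$$\int_{D_\rho}E_g\,dv_g=(c\,\omega+o(1))J_b(\rho)+O(1),\qquad \lim_{r\to\infty}r^{-b}\int_{B_r}E_g\,dv_g=\frac{c\,\omega}b\,\beta^{b-1}.$$

*Proof.* Since $M_\lambda$ is monotone in $s$, the convergence is uniform in $s$. The first formula follows by summing (7) over dyadic annuli and using (5).

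The function $f$ is regularly varying with index $\beta\ge0$. Karamata's theorem [BGT, Theorem 1.5.11] therefore gives $f/\ell\to\beta$. Since $\ell\to\infty$, l'Hôpital's rule yields
$$\lim J_b/\ell^b=\lim\,(f/\ell)^{b-1}/b=\beta^{b-1}/b.$$
Fix $\varepsilon\in(0,1)$. By Lemma 1, for large $r$,
$$D_{\rho_-}\subset B_r\subset D_{\rho_+},\qquad\text{where }\ell(\rho_\pm)=(1\pm\varepsilon)r.\tag{8}$$
Let $r\to\infty$ and then $\varepsilon\to0$. ∎

Taking $E=1$ and using (4) shows that the asymptotic volume ratio is $\beta^{n-1}$.

## 3. Nonnegative Ricci curvature: proof of Theorem C

The asymptotics of $u$ when $\mathrm{Ric}\ge0$ were studied by Ma and Qing [MQ] and by Ma [M], using $n$-superharmonic functions. In particular, the $W^{1,p}$ blow-down and the volume ratio formula appear in [M]. We give a direct proof of what we need.

**Proposition 3.** If $\mathrm{Ric}\ge0$, then $u$ is conical with $U(\rho)=\min_{|x|=\rho}u$. The function $t\mapsto U(e^t)$ is concave, and its slope tends to $-\alpha$. The functions $u_\lambda$ are locally uniformly bounded below. If $u$ is nonconstant, then $\alpha>0$.

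*Proof.* The Ricci tensor is
$$\mathrm{Ric}_{ij}=-(n-2)(u_{ij}-u_iu_j)-\big(\Delta u+(n-2)|\nabla u|^2\big)\delta_{ij}.\tag{9}$$
Hence, for every unit vector $e$,
$$\Delta u+(n-2)\nabla^2u(e,e)\le0.\tag{10}$$
Summing over an orthonormal basis gives $\Delta u\le0$. In polar coordinates $x=x_0+e^t\theta$ about any point $x_0$, the choice $e=\theta$ gives
$$Lu\le0,\qquad L=(n-1)\partial_t^2+\Delta_{\mathbb S^{n-1}}.\tag{11}$$
The same inequalities hold for each $u_\lambda$.

*Step 1: convergence in $W^{1,1}_{loc}$.* Take $x_0=0$. By superharmonicity, $U$ is nonincreasing. Since $L$ annihilates affine functions of $t$, the minimum principle shows that $U(e^t)$ is concave.

As $R\ge0$, the positive function $e^{(n-2)u/2}$ is superharmonic. It is therefore at least $c|x|^{2-n}$ for $|x|\ge1$. So the slope of $U(e^t)$ decreases to a limit $-\alpha\in[-2,0]$. If $\alpha=0$, then $U$ is constant, so $u$ attains its minimum and is constant.

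The function $w_\lambda=u_\lambda-u_\infty$ satisfies $Lw_\lambda\le0$, and
$$\min_{|x|=s}w_\lambda=U(\lambda s)-U(\lambda)+\alpha\log s\to0$$
locally uniformly in $s>0$. This gives the lower bound on $u_\lambda$.

On a fixed annulus, add a constant $o(1)$ to make $w_\lambda$ nonnegative. The weak Harnack inequality [GT, Theorem 8.18] then gives $w_\lambda\to0$ in $L^1_{loc}(\Omega)$. Consequently the nonnegative measures $\mu_\lambda=-\Delta u_\lambda\,dx$ converge weakly on $\Omega$ to $\mu_\infty=(n-2)\alpha|x|^{-2}dx$. In particular, they are locally bounded. By the standard compactness for the Laplacian with $L^1$ data, $u_\lambda\to u_\infty$ in $W^{1,1}_{loc}(\Omega)$.

*Step 2: proof of (C2).* By (11), the mean of $u_\lambda$ over $\partial D_\rho(x)$ is concave in $\log\rho$. By the divergence theorem, $\rho^{2-n}\mu_\lambda(D_\rho(x))$ is therefore nondecreasing in $\rho$, for every $x$.

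Fix $x_0\in\Omega$ and $\varepsilon>0$. Choose $\delta<|x_0|/3$ with $\mu_\infty(D_{2\delta}(x_0))<\varepsilon\delta^{n-2}$. The same bound holds for $\mu_\lambda$ when $\lambda$ is large. Put $D=D_\delta(x_0)$. Monotonicity gives $\mu_\lambda(D_\rho(x))\le\varepsilon\rho^{n-2}$ for $x\in D$ and $\rho\le\delta$. Hence
$$\mu_\lambda(D\cap D_\rho(y))\le\varepsilon(2\rho)^{n-2}\quad\text{for all }y\text{ and }\rho.$$

Let $N_\lambda$ be the Newtonian potential of $\mu_\lambda|_D$. By [GT, Lemma 7.20] with $p=n/2$, this Morrey bound implies
$$\int_D\exp\big(N_\lambda/(C(n)\varepsilon)\big)\,dx\le C(n)\delta^n.$$
The harmonic functions $u_\lambda-N_\lambda$ are bounded in $L^1(D)$, hence uniformly bounded on $D_{\delta/2}(x_0)$. Since $\varepsilon$ is arbitrary, a finite covering gives (C2).

*Step 3: proof of (C1).* Taking $e=\nabla u_\lambda/|\nabla u_\lambda|$ in (10) gives $\operatorname{div}(|\nabla u_\lambda|^{n-2}\nabla u_\lambda)\le0$.

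Let $0\le\chi\in C_c^\infty(\Omega)$. Choose $C$, independent of large $\lambda$, such that $\psi=u_\lambda+C\ge1$ on $\operatorname{supp}\chi$. Testing with $\chi^n\psi^{1-n}$ gives the usual logarithmic estimate
$$\int\chi^n\psi^{-n}|\nabla u_\lambda|^n\le C(n)\int|\nabla\chi|^n.$$
By (C2) and Hölder's inequality, $\nabla u_\lambda$ is bounded in $L^p_{loc}(\Omega)$ for every $p<n$. Interpolating with Step 1 gives (C1). ∎

Suppose now that $g$ is also complete. Define $F$ on $[0,\infty)$ by $F(\ell(\rho))=f(\rho)$. Its derivative is $1+\frac d{dt}U(e^t)$ at $t=\log\rho$, which decreases to $\beta\ge0$. So $F$ is positive, nondecreasing and concave. For large $r$ and $\rho$ it follows that
$$F(2r)\le2F(r),\qquad c\le F(r)\le Cr,\qquad J_b(\rho)=\int_0^{\ell(\rho)}F^{b-1}\asymp\ell(\rho)F(\ell(\rho))^{b-1}.$$
Take $\varepsilon=1/2$ in (8). Lemma 2 with $E=1$ gives $V(r)\asymp rF(r)^{n-1}$. Therefore
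$$J_{n-2k}(\rho_\pm)\asymp rF(r)^{n-2k-1}\asymp\Phi_k(r),\qquad \Phi_k(r)\ge c\max\{r,\ r^{-2k}V(r)\}.\tag{12}$$

**Proof of Theorem C.** Proposition 3 and Lemma 1 give $0\le\beta<1$, so $\mathsf q_k(\beta)>0$. Let $A=n/2-k$ and $E=(Q^{(2k)})^+$. Fix a nonzero smooth function $0\le\chi\le1$ supported in $\{1<|x|<2\}$. On this annulus $e^{Au_\lambda}\ge c>0$, so
$$M_\lambda(2)=\int_{1<|x|<2}e^{Au_\lambda}\big((-\Delta)^ke^{Au_\lambda}\big)^+\ge c\int\chi\,(-\Delta)^ke^{Au_\lambda}=c\int e^{Au_\lambda}(-\Delta)^k\chi .$$
By (4), the right side tends to $c\,\mathsf q_k(\beta)\int\chi|x|^{-A\alpha-2k}dx>0$. Summing (7) and using (5) gives
$$\int_{D_\rho}(Q^{(2k)})^+dv_g\ge c\,J_{n-2k}(\rho)-C.$$
Now apply (8) and (12). ∎

## 4. Proof of Theorem A

For $1\le j\le2m-1$, put
$$\tau_j=\frac{j-1}{2m-1}+\frac{2m-j}{(2m-1)n}.$$
Then $\tau_2=1/\kappa\ge2/n$. Also $\tau_j\le j/(2m)$, with strict inequality if $2m<n$. We use the following interpolation lemma of Gagliardo–Nirenberg type.

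**Lemma 4.** Let $\phi_i$ be smooth on $\Omega$. Suppose that $\phi_i\to0$ in $W^{1,p}_{loc}$ for all $p<n$, and that $\Delta^m\phi_i$ is bounded in $L^1_{loc}$. Then $\nabla^j\phi_i\to0$ in $L^q_{loc}$ whenever $1\le j\le2m-1$ and $\tau_j<1/q\le1$.

*Proof.* On a ball compactly contained in $\Omega$, write $\phi_i$ as the potential of the restriction of $\Delta^m\phi_i$ plus a polyharmonic function. The fundamental solution of $\Delta^m$ has locally integrable derivatives up to order $2m-1$. The polyharmonic part is bounded in $L^1$, hence locally in every $C^l$. So $\phi_i$ is bounded in $W^{2m-1,1}_{loc}$.

It follows that, for $\chi\in C_c^\infty(\Omega)$, the functions $\psi_i=\chi\phi_i$ satisfy $\|\psi_i\|_1+\|\Delta^m\psi_i\|_1\le C$.

Choose $\vartheta<1$ slightly larger than $\frac{j-1}{2m-1}$, and $p$ slightly smaller than $n$, so that
$$1/\tilde q:=\vartheta+(1-\vartheta)/p<1/q.$$
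Let $\varepsilon_i=\|\psi_i\|_{W^{1,p}}$, so $\varepsilon_i\to0$. The inhomogeneous Littlewood–Paley projections $P_l$, $l\ge0$, satisfy
$$\|P_l\psi_i\|_1\le C2^{-2ml},\qquad\|P_l\psi_i\|_p\le C\varepsilon_i2^{-l}.$$
Hölder's and Bernstein's inequalities give
$$\|\nabla^jP_l\psi_i\|_{\tilde q}\le C\varepsilon_i^{1-\vartheta}\,2^{\,l(j-1-(2m-1)\vartheta)}.$$
Since $j-1<(2m-1)\vartheta$, we may sum over $l$. This gives $\|\nabla^j\psi_i\|_{\tilde q}\to0$. ∎

By Proposition 3, $u$ is conical. By Lemma 2, $1-\alpha$ is the number $\beta$ in Theorem A.

Set $v_\lambda=e^{(n/2-m)u_\lambda}$ if $2m<n$, and $v_\lambda=u_\lambda$ if $2m=n$. Then $v_\lambda\to v_\infty$ in $W^{1,p}_{loc}(\Omega)$ for all $p<n$. Let $0\le\chi\in C_c^\infty(\Omega)$. For large $\lambda$, the hypothesis on $Q^{(2m)}$ gives $(-\Delta)^mv_\lambda\ge0$ on $\operatorname{supp}\chi$. Hence
$$\int\chi\,|\Delta^mv_\lambda|=\int v_\lambda(-\Delta)^m\chi\le C.$$
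Lemma 4, applied to $v_\lambda-v_\infty$, yields
$$\nabla^jv_\lambda\to\nabla^jv_\infty\quad\text{in }L^q_{loc}(\Omega)\quad\text{for }1\le j\le2m-1,\ \ \tau_j<1/q\le1.\tag{13}$$

*The curvature $\sigma_k$.* By (9), the coordinate matrix $(\mathrm{Ric}_{ij})$ of $g_\lambda$ is a linear combination of terms $e^{cu_\lambda}\partial^2v_\lambda$ and $\partial u_\lambda\,\partial u_\lambda$. By (4), (C1) and (13), it converges in $L^q_{loc}$ for every $q<\kappa$. The density of $\sigma_k(g_\lambda)\,dv_{g_\lambda}$ is $e^{(n-2k)u_\lambda}$ times a polynomial of degree $k$ in this matrix. For $k<\kappa$, it therefore converges in $L^1_{loc}(\Omega)$ to the density in (6).

*The curvature $Q^{(2k)}$ for $k<m$.* The density of $Q^{(2k)}_{g_\lambda}dv_{g_\lambda}$ is a linear combination of terms
$$e^{cu_\lambda}\prod_i\partial^{\gamma_i}v_\lambda,\qquad|\gamma_i|\ge1,\quad\sum_i|\gamma_i|=2k.$$
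Since $\sum_i\tau_{|\gamma_i|}\le k/m<1$, it converges in $L^1_{loc}(\Omega)$ by (4), (13) and Hölder's inequality.

*The curvature $Q^{(2m)}$ for $2m<n$.* Here $\tau_j<1/2$ for $j\le m$, so $v_\lambda\to v_\infty$ in $W^{m,2}_{loc}(\Omega)$. Thus
$$\int\chi\,Q^{(2m)}_{g_\lambda}dv_{g_\lambda}=\int\nabla^m(\chi v_\lambda)\cdot\nabla^mv_\lambda\,dx\longrightarrow\int\chi\,Q^{(2m)}_{g_\infty}dv_{g_\infty}.$$
These measures are eventually nonnegative on each compact subset of $\Omega$, and the limit gives no mass to spheres. So their masses on annuli converge.

In all three cases Lemma 2 applies, with $c=\mathsf s_k(\beta)$ or $c=\mathsf q_k(\beta)$. This proves (1) and (2). If $u$ is nonconstant, then $\beta<1$ and so $c>0$. The first formula of Lemma 2, together with (8) and (12), then gives the two-sided bound by $\Phi_k$. ∎

## 5. Proof of Theorem B

The representation (14) below is due to Chang, Qing and Yang [CQY] for finite total curvature in dimension four. In [LWX] it is obtained when $(Q^{(n)})^-$ is integrable. We include a short proof that covers both signs.

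**Proposition 5.** Let $n\ge4$ be even. Suppose that $R\ge0$ outside a compact set and that one of $(Q^{(n)})^\pm$ is integrable. Then $d\nu=c_n^{-1}Q^{(n)}dv_g$ is a finite signed measure, and
$$u(x)=u(0)+\int\log\frac{|y|}{|x-y|}\,d\nu(y).\tag{14}$$
The function $u$ is conical with exponent $\alpha=\nu(\mathbb R^n)\in[0,2]$. For $2k<n$, the densities of $\sigma_k(g_\lambda)\,dv_{g_\lambda}$ and $Q^{(2k)}_{g_\lambda}dv_{g_\lambda}$ converge in $L^1_{loc}(\Omega)$ to those in (6).

*Proof.* Outside a compact set, $-\Delta u\ge\frac{n-2}2|\nabla u|^2$. Testing with the square of an annular cutoff gives $\int_{D_{2\lambda}\setminus D_\lambda}|\nabla u|^2\le C\lambda^{n-2}$. Hence $\int_{D_\lambda}|\nabla u|\le C\lambda^{n-1}$ for $\lambda\ge1$.

Let $\eta\in C_c^\infty(D_2)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $D_1$. Integration by parts gives
$$\Big|\int\eta(x/\lambda)\,(-\Delta)^{n/2}u\,dx\Big|\le C\lambda^{1-n}\int_{D_{2\lambda}}|\nabla u|\le C.$$
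So if one of $(Q^{(n)})^\pm$ is integrable, then so is the other.

Let $u_0$ be the integral in (14). It also satisfies $\int_{D_\lambda}|\nabla u_0|\le C\lambda^{n-1}$, and $u-u_0$ is polyharmonic. Interior estimates give $\sup_{D_{\lambda/2}}|\nabla(u-u_0)|\le C/\lambda$. Letting $\lambda\to\infty$ proves (14).

Now put
$$U(\lambda)=u(0)+\int\log\frac{|y|}{\max(\lambda,|y|)}\,d\nu(y),\qquad G(x,y)=\log\frac{\max(1,|y|)}{|x-y|}.$$
Then $u_\lambda(x)=\int G(x,y/\lambda)\,d\nu(y)$. The contribution of $\{|y|\le\sqrt\lambda\}$ converges to $u_\infty$ in $C^\infty_{loc}(\Omega)$. Call the remainder $e_\lambda$, and let $\varepsilon_\lambda=|\nu|(\{|y|>\sqrt\lambda\})+1/\lambda$, so $\varepsilon_\lambda\to0$.

Let $K\subset\Omega$ be compact and $jp<n$. Both $\|G(\cdot,y)\|_{W^{j,p}(K)}$ and $\int_Ke^{|G(x,y)|}dx$ are bounded uniformly in $y\in\mathbb R^n$. Minkowski's inequality, and Jensen's inequality as used by Brezis and Merle [BM], give
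$$\|e_\lambda\|_{W^{j,p}(K)}\le C\varepsilon_\lambda,\qquad\int_Ke^{|e_\lambda|/\varepsilon_\lambda}dx\le C.$$
Thus $u$ is conical, and $u_\lambda\to u_\infty$ in $W^{j,p}_{loc}(\Omega)$ whenever $jp<n$.

Both curvature densities are linear combinations of terms $e^{(n-2k)u_\lambda}\prod_i\partial^{\gamma_i}u_\lambda$, with $|\gamma_i|\ge1$ and $\sum_i|\gamma_i|=2k<n$. They converge in $L^1_{loc}(\Omega)$ by Hölder's inequality.

Finally, take $k=1$. The sign of $R$ gives $\mathsf s_1(\beta)\ge0$, that is, $0\le\alpha\le2$. ∎

If $g$ is complete, Lemma 1 gives $\alpha\le1$, so $\beta\in[0,1]$. Apply Lemma 2 to $\sigma_k^+$, $\sigma_k^-$ and $|Q^{(2k)}|$, with $c=\mathsf s_k(\beta)$, $0$ and $\mathsf q_k(\beta)$ respectively. This proves Theorem B. ∎

## 6. Proof of Theorem D

Write $(a)_j=a(a+1)\cdots(a+j-1)$, with $(a)_0=1$.

**Lemma 6.** Let $H(h)=1-2\xi\cdot h+S|h|^2$ on $\mathbb R^n$, and let $T=S-|\xi|^2$. Wherever $H>0$,
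$$(-\Delta)^kH^{-a}=4^k\sum_{j=0}^k\binom kj(a)_{k+j}\big(\tfrac n2-k-a\big)_{k-j}\,S^{k-j}T^jH^{-a-k-j}.$$

*Proof.* We have $\Delta H=2nS$ and $|\nabla H|^2=4(SH-T)$. Therefore
$$-\Delta H^{-b}=4b\Big[\big(\tfrac n2-1-b\big)SH^{-b-1}+(b+1)TH^{-b-2}\Big].$$
We induct on $k$, the case $k=0$ being trivial. Apply $-\Delta$ to the formula for $k$, and put $c=\frac n2-k-1-a$. For $0\le j\le k$, the coefficient of $4^{k+1}S^{k+1-j}T^jH^{-a-k-1-j}$ is
$$(a)_{k+1+j}\,(c+1)_{k-j}\Big[\binom kj(c-j)+\binom k{j-1}(c+k-j+1)\Big].$$
The bracket equals $c\binom{k+1}j$, and $c\,(c+1)_{k-j}=(c)_{k+1-j}$. For $j=k+1$ the coefficient is $(a)_{2k+2}$. This is the formula for $k+1$. ∎

By Proposition 5, (14) holds with $\nu\ge0$ of mass $\alpha\in(0,2]$. Fix $x$ and put $z=z(y)=(y-x)/|y-x|^2$. Then
$$u(x+h)-u(x)=-\frac12\int\log\big(1-2z\cdot h+|z|^2|h|^2\big)\,d\nu.\tag{15}$$
The measure $\nu$ is finite with smooth density, and $2k<n$. So $z\in L^{2k}(\nu)$, and (15) may be differentiated $2k$ times under the integral. Each derivative of $u$ at $x$ of order $1\le j\le2k$ is the $\nu$-integral of a homogeneous polynomial of degree $j$ in $z$.

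Set
$$X=\int|z|^2d\nu,\qquad Y=\frac12\iint|z(y)-z(y')|^2\,d\nu(y)\,d\nu(y').$$
Here $Y>0$, because $z$ is injective and $\nu$ is nonzero with no atoms. At $x$ we have $-\Delta u=(n-2)X$ and $|\nabla u|^2=\alpha X-Y$. Hence
$$e^{2u}R=(n-1)(n-2)\big[(2-\alpha)X+Y\big]>0.\tag{16}$$

Let $A=n/2-k$ and $a=A\alpha/2$, so that $0<a\le A$. Put
$$P=e^{2ku(x)}Q^{(2k)}(x)=(-\Delta_h)^k\,e^{A(u(x+h)-u(x))}\Big|_{h=0}.$$
We claim that
$$P\ge A^{2k}\big[(2-\alpha)X+Y\big]^k,\qquad P\ge2^{2k-1}(k-1)!\,A\,(A-a)_k\int|z|^{2k}d\nu.\tag{17}$$

Both sides of each inequality are polynomials in the moments of $z$ of order at most $2k$. Simple functions are dense in $L^{2k}(\nu)$. It therefore suffices to prove (17) when $z$ in (15) takes finitely many values $z_i$, on sets of mass $\nu_i>0$.

Let $a_i=A\nu_i/2$, so that $\sum a_i=a$. Let $H_i(h)=1-2z_i\cdot h+|z_i|^2|h|^2$. Then $P=(-\Delta)^k\prod_iH_i^{-a_i}$ at $h=0$.

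The classical Feynman parameter formula states that, for positive numbers $H_i$,
$$\prod_iH_i^{-a_i}=\mathbb E\Big[\Big(\sum_it_iH_i\Big)^{-a}\Big].$$
Here $(t_i)$ has the Dirichlet distribution on the simplex, with density proportional to $\prod t_i^{a_i-1}$. Its moments satisfy
$$\mathbb E\,t_i^{\,j}=\frac{(a_i)_j}{(a)_j},\qquad\mathbb E\,t_it_l=\frac{a_ia_l}{a(a+1)}\quad(i\ne l).$$
The quadratic $\sum t_iH_i$ has the form in Lemma 6, with $\xi=\sum t_iz_i$ and
$$S=\sum_it_i|z_i|^2\ge0,\qquad T=\frac12\sum_{i,l}t_it_l|z_i-z_l|^2\ge0.$$
Differentiating under the expectation at $h=0$ gives
$$P=4^k\sum_{j=0}^k\binom kj(a)_{k+j}\,(A-a)_{k-j}\;\mathbb E\big[S^{k-j}T^j\big].\tag{18}$$
Every term is nonnegative, because $0<a\le A$.

We have $(a)_{k+j}\ge a^k(a+1)^j$ and $(A-a)_{k-j}\ge(A-a)^{k-j}$. The binomial theorem and Jensen's inequality therefore give
$$P\ge\big[\,4a(A-a)\,\mathbb ES+4a(a+1)\,\mathbb ET\,\big]^k.$$
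Now $a\,\mathbb ES=AX/2$, $a(a+1)\,\mathbb ET=A^2Y/4$ and $A-a=A(2-\alpha)/2$. This proves the first inequality in (17).

For the second, keep only the term $j=0$ in (18), and use
$$(a)_k\,\mathbb ES^k\ge\sum_i(a_i)_k|z_i|^{2k}\ge(k-1)!\sum_ia_i|z_i|^{2k}.$$
This proves the claim. Inequality (3) follows from (16) and (17).

Suppose finally that $g$ is complete. Then $\alpha\le1$ by Lemma 1, so $A-a\ge A/2$. By Hölder's inequality and (17), for $1\le i\le2k$,
$$|\nabla^iu(x)|\le C(n)\Big(\int|z|^{2k}d\nu\Big)^{i/2k}\le C(n)P^{i/2k}.$$
The quantity $e^{(j+2)u}|\nabla_g^j\mathrm{Rm}|_g$ is at most $C(n)$ times a sum of products $\prod_l|\nabla^{i_l}u|$, with $i_l\ge1$ and $\sum_li_l=j+2$. For $j+2\le2k$, it is therefore at most $C(n)P^{(j+2)/2k}$. This is the last assertion of Theorem D. ∎

## 7. Sharpness

**The Q-curvature hypothesis in Theorem A cannot be dropped for any $k\ge2$.** Take $g=dr^2+\varphi(r)^2g_{\mathbb S^{n-1}}$ with $\varphi(r)=r$ near $0$. Let $-\varphi''$ be a sum of smooth nonnegative bumps. The $i$-th bump, $i\ge1$, is supported in $(i,i+1)$ and has integral $2^{-i-1}$.

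Then $1/2\le\varphi'\le1$, so $g$ is complete and conformal to $\mathbb R^n$. Every Ricci eigenvalue is at least $-\varphi''/\varphi\ge0$. Narrowing the bumps makes each $\int_i^{i+1}|\varphi''|^k$ as large as we wish. Hence $(Y_k)$ can fail.

**The range $k<n/2$ and the linear lower bound are optimal.** Let $n$ be even and $u=-\frac12\log(1+|x|^2)$, so that $g=dr^2+\tanh^2r\,g_{\mathbb S^{n-1}}$. This metric is complete, positively curved and asymptotically cylindrical. It has $Q^{(n)}>0$, since $2u$ is the logarithmic conformal factor of a round sphere.

Here $\int_{B_r}\sigma_k\,dv_g\asymp r$ for $k\le n-1$, and $\sigma_n>0$. So $(Y_k)$ fails for every $n/2\le k\le n$. Also $\int_{B_r}|Q^{(2k)}|\,dv_g\asymp r$ for $2k<n$. So the gap condition $o(r)$ cannot be relaxed to $O(r)$.

We do not claim that $\kappa$ is optimal when $2m<n$.
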